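\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\title{A Simple and Tight Lower Bound for Testing Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seshadhri and Vondr\'ak showed that $2^{O(\sqrt n\log n)}$ queries suffice to test whether a function $f\colon\{0,1\}^n\to\mathbb{R}$ is submodular, and Palit and Yoshida recently showed that $2^{\Omega(\sqrt n)}$ queries are necessary.
We give a much shorter proof of the lower bound.
It covers adaptive testers with two-sided error, and it yields the optimal bound $2^{\Omega(\sqrt n\log n)}$.
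\end{abstract}

\section{Introduction}

A function $f\colon 2^{[n]}\to\mathbb{R}$ is called \emph{submodular} when every two sets $S,T\subseteq[n]$ satisfy
\[
    f(S)+f(T)\;\ge\;f(S\cup T)+f(S\cap T).
\]
An \emph{$\varepsilon$-tester} for submodularity reads some values of $f$ and tries to tell submodular functions from those that cannot be made submodular without changing an $\varepsilon$ fraction of their values.
Section~\ref{sec:prelims} makes this precise.

For constant $\varepsilon$, Seshadhri and Vondr\'ak~\cite{SV} gave a tester with query complexity $2^{O(\sqrt n\log n)}$, and asked whether polynomially many queries are enough.
Palit and Yoshida~\cite{PY} showed that they are not: if $\varepsilon<10^{-8}$, then $2^{\sqrt n/5}$ queries are needed in all large dimensions of the form $n=2m^2+2$.
Most of their proof is spent showing that their hard functions are far from submodular, by an inductive propagation lemma and a long second-moment computation.

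We use different hard functions, for which two instances of the submodular inequality and a double count do this job.
The resulting bound is also stronger.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $0<\varepsilon\le 1/6000$.
Every $\varepsilon$-tester for submodularity of functions $\{0,1\}^n\to\mathbb{R}$ has query complexity at least $n^{\sqrt n/400}$, even if it is adaptive and has two-sided error.
\end{theorem}

Since $n^{\sqrt n/400}\ge 2^{\sqrt n/5}$ for large $n$, this contains the main theorem of~\cite{PY}.
It also shows that the query complexity is $2^{\Theta(\sqrt n\log n)}$ for every constant $\varepsilon\le1/6000$, which answers the first open question of that paper.

\subsection{Related work}

\paragraph{Testing submodularity in Hamming distance.}
The problem goes back to Parnas, Ron and Rubinfeld~\cite{PRR}, who studied it on two-dimensional grids.
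On the hypercube, the tester of~\cite{SV} checks $(1/\varepsilon)^{O(\sqrt n\log n)}$ random two-dimensional faces.
Before~\cite{PY}, the strongest lower bound was $\Omega(n^2/\log n)$, by Hatami and Vondr\'ak~\cite{HV}.
Under $\ell_p$ distances the problem is much easier: Blais and Bommireddi~\cite{BB} test bounded functions with a number of queries independent of $n$.

\paragraph{Ideas taken from earlier work.}
Our proof is self-contained, but it owes several ideas to others.
Seshadhri and Vondr\'ak~\cite[Section~3.2]{SV} placed all violations along two special coordinates, and used modular restrictions to make repairs spread.
Palit and Yoshida~\cite{PY}, whose work is closest to ours, let the modular directions depend on the special coordinates.
From them we also take random labels of sets, a shared random table that masks a sign, concave correction terms, and much of our terminology.
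Expanding the square of a sum into terms involving two summands each is the ``squaring trick'' of Abboud, Lewi and Williams~\cite{ALW}.
Recovering one value from a few nearly uniform ones is in the spirit of the self-correction of Blum, Luby and Rubinfeld~\cite{BLR}.

\subsection{Open questions}

\paragraph{Dependence on $\varepsilon$.}
The exponent in the upper bound of~\cite{SV} grows as $\varepsilon\to0$, while ours does not.
What is the right dependence?

\paragraph{Bounded ranges.}
Palit and Yoshida ask how the query complexity depends on the size of the range.
Our functions take superpolynomially many values, and we do not address this question.

\subsection{Technical overview}

We describe a YES distribution on submodular functions and a NO distribution that is concentrated on functions far from submodular.
A point is a tuple $(X,Y,Z,\tau)$, where $X,Y,Z\subseteq[k]$ and $\tau\in\{00,01,10,11\}$.
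The points with a given $\tau$ form a \emph{slice}.
The only local constraints that our functions $F$ can violate are
\begin{equation}\label{eq:action}
    F(X,Y,Z,01)+F(X,Y,Z,10)-F(X,Y,Z,00)-F(X,Y,Z,11)\;\ge\;0.
\end{equation}

\paragraph{Hiding the violations with three labels.}
Give each subset of $[k]$ a random label in $[N]$, and let $a,b,c$ be the labels of $X,Y,Z$.
We make the left side of~\eqref{eq:action} equal to
\[
    (a+b-c)^2+\theta(a+b)-\sigma\theta(c),
\]
where $\theta$ is a random table with entries $\pm\frac12$, and $\sigma$ is $+1$ for YES and $-1$ for NO.
This is never negative in the YES case.
In the NO case it is negative at about half of the solutions of $a+b=c$.
An algorithm learns nothing about $\sigma$ until it sees such a solution, which takes $\Omega(N^{1/3})$ queries.

\paragraph{Why three sets help.}
After the square is expanded, no term involves all of $a,b,c$.
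We can therefore distribute the terms so that every slice ignores one label, and is modular in the corresponding set.
The construction of~\cite{PY} has two sets, and its slices are modular only on special subcubes, determined by a partition of the coordinates into parity blocks.
Propagating changes through those subcubes is what calls for the induction and the second-moment computation there.

\paragraph{Why the NO functions are far from submodular.}
Suppose that a submodular $G$ differs from $F$ at a point of a slice that is modular in $X$.
As a function of $X$, the difference $G-F$ is submodular.
Its value at $X$ is squeezed between two expressions in its values at five random sets at distance $\Theta(\sqrt k)$ from $X$, so one of these five values is nonzero too.
Each set reached in this way can be reached from $k^{\Omega(\sqrt k)}$ sets $X$.
Even for $N=k^{\Theta(\sqrt k)}$, only about a $1/N$ fraction of these have the label needed for a violation.
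So each changed value pays for $O(1/N)$ violations, and there are $\Omega(2^n/N)$ violations to pay for.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $[n]:=\{1,\dots,n\}$ and treat points of $\{0,1\}^n$ as subsets of $[n]$.
The set of points at which a function $g$ is nonzero is $\supp g$.

\paragraph{Submodularity and squares.}
For a set $W$ and distinct coordinates $u,v\notin W$, the \emph{slack} of $f$ on the \emph{square} spanned by $u,v$ at $W$ is
\[
    f(W\cup\{u\})+f(W\cup\{v\})-f(W)-f(W\cup\{u,v\}).
\]
The following fact is standard.

\begin{lemma}\label{lem:squares}
A function is submodular if and only if its slack on every square is nonnegative.
\end{lemma}
\begin{proof}
Nonnegative slack is a special case of the submodular inequality.
Conversely, let $S\setminus T=\{u_1,\dots,u_r\}$ and $T\setminus S=\{v_1,\dots,v_s\}$.
The slacks of the squares spanned by $u_i,v_j$ at $(S\cap T)\cup\{u_1,\dots,u_{i-1},v_1,\dots,v_{j-1}\}$, summed over all $i,j$, telescope to $f(S)+f(T)-f(S\cap T)-f(S\cup T)$.
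\end{proof}

A function is \emph{modular} if all its slacks vanish.
By Lemma~\ref{lem:squares}, a submodular function stays submodular if we fix some coordinates or subtract a modular function.

\paragraph{Distance and testers.}
A function $f\colon\{0,1\}^n\to\mathbb{R}$ is \emph{$\varepsilon$-far} from submodular if it disagrees with each submodular function on at least $\varepsilon2^n$ points.
An \emph{$\varepsilon$-tester} is a randomized algorithm that adaptively queries values of $f$.
Its acceptance probability must be at least $2/3$ if $f$ is submodular, and at most $1/3$ if $f$ is $\varepsilon$-far from submodular.
Its \emph{query complexity} is its worst-case number of queries.

\paragraph{Probability tools.}
We use Chebyshev's inequality and one Chernoff bound: a binomial random variable with mean $\mu$ lies outside $[\mu/2,3\mu/2]$ with probability at most $2e^{-\mu/12}$.

\section{Lower Bound}

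This section proves Theorem~\ref{thm:main}.
Section~\ref{sec:construction} defines the two distributions, Section~\ref{sec:correctness} shows that a tester must tell them apart, and Section~\ref{sec:indist} shows that this takes many queries.

Until the final proof, $n=3k+2$ with $k$ sufficiently large.
We set
\[
    d:=\lfloor\sqrt k/30\rfloor,\qquad N:=\lfloor k^{d/2}\rfloor,\qquad M:=10N^2,\qquad K:=12Mk^2.
\]

\subsection{Construction}\label{sec:construction}

Split the coordinates into four \emph{parts}: three \emph{blocks} of size $k$, and a pair of \emph{action} coordinates.
Write a point as $(X,Y,Z,\tau)$ with $X,Y,Z\subseteq[k]$ and $\tau\in\{0,1\}^2$, and let $|\tau|$ be the number of ones in $\tau$.

Choose a \emph{labeling} $\ell\colon2^{[k]}\to[N]$ and a \emph{table} $\theta\colon[2N]\to\{-\frac12,+\frac12\}$, with all values independent and uniform.
Abbreviate $a:=\ell(X)$, $b:=\ell(Y)$ and $c:=\ell(Z)$.
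For $\sigma\in\{+1,-1\}$, define
\begin{align*}
    f(X,Y,Z,00)&:=-2M|Y|^2,\\
    f(X,Y,Z,01)&:=-M(|X|^2+|Y|^2)+(a+b)^2+\theta(a+b),\\
    f(X,Y,Z,10)&:=-M(|Y|^2+|Z|^2)+c^2-2bc-\sigma\theta(c),\\
    f(X,Y,Z,11)&:=-M(|X|^2+|Z|^2)+2ac,
\end{align*}
and
\[
    F^{(\sigma)}:=f-K\Bigl(|X||Y|+|Y||Z|+|X||Z|+|\tau|\bigl(|X|+|Y|+|Z|\bigr)\Bigr).
\]
The YES distribution is that of $F^{(+1)}$, and the NO distribution is that of $F^{(-1)}$.

Each slice has a \emph{free} set on which $f$ does not depend: $Z$ in slices $00$ and $01$, $X$ in slice $10$, and $Y$ in slice $11$.
A \emph{fiber} is a copy of $2^{[k]}$ obtained by fixing the slice and the two sets that are not free in it.
The fibers partition the domain.
On each fiber, $F^{(\sigma)}$ is an affine function of the size of the free set, so it is modular there.

\subsection{Correctness}\label{sec:correctness}

We begin by locating the squares with negative slack.

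\begin{lemma}\label{lem:slack}
The slack of $F^{(\sigma)}$ on the square spanned by the action coordinates at $(X,Y,Z,00)$ is
\begin{equation}\label{eq:slack}
    (a+b-c)^2+\theta(a+b)-\sigma\theta(c).
\end{equation}
On squares spanned by any other pair of coordinates, its slack is nonnegative.
\end{lemma}

The proof is in Section~\ref{sec:slack-proof}.

\begin{proposition}[Completeness]\label{prop:complete}
The function $F^{(+1)}$ is always submodular.
\end{proposition}
\begin{proof}
For $\sigma=+1$, the quantity~\eqref{eq:slack} is $0$ if $a+b=c$, and at least $1-\frac12-\frac12=0$ otherwise.
Now apply Lemmas~\ref{lem:slack} and~\ref{lem:squares}.
\end{proof}

Call $X\subseteq[k]$ \emph{balanced} if $\bigl||X|-k/2\bigr|\le\sqrt k$.
Let $\cB$ be the family of balanced sets, and let $\cB_v:=\{X\in\cB:\ell(X)=v\}$.
By Chebyshev's inequality, $|\cB|\ge\frac34\cdot2^k$.
The next lemma, proved in Section~\ref{sec:spread-proof}, says that the support of a submodular function cannot concentrate on any $\cB_v$.

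\begin{lemma}\label{lem:spread}
With probability $1-o(1)$ over $\ell$, the following hold for all $v\in[N]$.
\begin{enumerate}
    \item[(a)] $|\cB_v|\ge\frac38\cdot 2^k/N$.
    \item[(b)] Every submodular $g\colon2^{[k]}\to\mathbb{R}$ satisfies $|\cB_v\cap\supp g|\le\frac{15}{N}\,|\supp g|$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Soundness]\label{prop:sound}
With probability $1-o(1)$, the function $F^{(-1)}$ is $\frac1{6000}$-far from submodular.
\end{proposition}
\begin{proof}
Let $V$ be the set of triples $(X,Y,Z)\in\cB^3$ whose labels satisfy $a+b=c$ and $\theta(c)=-\frac12$.
At these triples, the slack~\eqref{eq:slack} is $-1$.

The number of $(a,b,c)\in[N]^3$ satisfying the two conditions is the sum of $c-1$ over all $c\in[N]$ with $\theta(c)=-\frac12$.
This sum has mean $N(N-1)/4$ and variance at most $N^3$, so it is at least $N^2/5$ with probability $1-o(1)$.
Fix such a table, and a labeling as in Lemma~\ref{lem:spread}.
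By part~(a),
\[
    |V|\;\ge\;\frac{N^2}{5}\left(\frac{3\cdot2^k}{8N}\right)^3\;\ge\;\frac{2^{3k}}{100N}.
\]

Let $G$ be any submodular function, and let $S$ be the set of points where $G\ne F^{(-1)}$.
Let $S'$ consist of the points $(X,Y,Z,\tau)\in S$ with $(X,Y,Z)\in V$.
Each square of negative slack has a corner in $S$, so $|S'|\ge|V|$.

On a fiber $L$, the difference $G-F^{(-1)}$ is a submodular function of the free set, with support $S\cap L$.
Two of the labels $a,b,c$ are constant on $L$, and the equation $a+b=c$ determines the third.
Hence the free sets of all points of $S'\cap L$ lie in a single family $\cB_v$, and part~(b) gives $|S'\cap L|\le\frac{15}{N}|S\cap L|$.
Summing over the fibers,
\[
    |S|\;\ge\;\frac{N}{15}\,|S'|\;\ge\;\frac{N}{15}\,|V|\;\ge\;\frac{2^{3k}}{1500}\;=\;\frac{2^n}{6000}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:slack}}\label{sec:slack-proof}

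The expression multiplied by $K$ counts the pairs of ones that lie in different parts.
So passing from $f$ to $F^{(\sigma)}$ adds $K$ to the slack of a square whose two coordinates lie in different parts, and leaves all other slacks unchanged.
Also, in each slice, the terms of $f$ that involve labels add up to at most $5N^2$ in absolute value.

\emph{Two action coordinates.}
In the alternating sum~\eqref{eq:action}, the multiples of $M$ cancel.
The rest is $(a+b)^2+\theta(a+b)+c^2-2bc-\sigma\theta(c)-2ac$, which equals~\eqref{eq:slack}.

\emph{Two coordinates of one block.}
The square lies in one slice.
If the formula for $f$ in this slice does not involve the block, the slack is $0$.
Otherwise, the formula contains $-M$ or $-2M$ times the squared size of the block's set, which contributes at least $2M$ to the slack.
The label terms contribute at least $-4\cdot5N^2=-2M$.

\emph{Coordinates from different parts.}
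Since $|f|\le5N^2+2Mk^2\le3Mk^2$, the slack is at least $K-4\cdot3Mk^2=0$.
\qed

\subsubsection{Proof of Lemma~\ref{lem:spread}}\label{sec:spread-proof}

\paragraph{Five probes.}
Given a balanced set $X$, choose uniformly at random disjoint sets $P,P'\subseteq[k]\setminus X$ and a set $Q\subseteq X$, all of size $d$.
The \emph{probes} of $X$ are
\[
    U_1:=X\cup P,\quad U_2:=X\cup P',\quad U_3:=X\cup P\cup P',\quad U_4:=X\setminus Q,\quad U_5:=(X\cup P)\setminus Q.
\]
The sets $U_1,U_2$ have union $U_3$ and intersection $X$.
The sets $X,U_5$ have union $U_1$ and intersection $U_4$.
So every submodular $g$ satisfies
\begin{equation}\label{eq:squeeze}
    g(U_1)+g(U_4)-g(U_5)\;\le\;g(X)\;\le\;g(U_1)+g(U_2)-g(U_3).
\end{equation}
For $j\in[5]$ and $U\subseteq[k]$, let $p_j(X,U)$ be the probability that the $j$-th probe of $X$ is $U$, and let $\cX_j(U):=\{X\in\cB:p_j(X,U)>0\}$.
These objects do not depend on $\ell$ or $g$.

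\begin{claim}\label{clm:probes}
If $\cX_j(U)$ is nonempty, then $|\cX_j(U)|\ge5^dN$, and $p_j(X,U)\le2/|\cX_j(U)|$ for all $X\in\cB$.
\end{claim}
\begin{proof}
The $j$-th probe adds $i$ random elements to $X$ and removes $i'$ of its original elements, where $(i,i')$ is one of $(d,0)$, $(2d,0)$, $(0,d)$ and $(d,d)$.
Put $u:=|U|$.
All members of $\cX_j(U)$ have size $r:=u-i+i'$.
As there is at least one member, every $r$-set is balanced, and both $r$ and $u$ are within $2\sqrt k$ of $k/2$.
In particular, $u$ and $k-u$ are at least $k/3$.
Using $\binom st\ge(s/t)^t$,
\[
    |\cX_j(U)|\;=\;\binom ui\binom{k-u}{i'}\;\ge\;\left(\frac{k/3}{2d}\right)^d\;\ge\;(5\sqrt k)^d\;\ge\;5^dN.
\]

By symmetry, $p_j(X,U)$ has the same value $p$ for all $X\in\cX_j(U)$, and the $j$-th probe of a uniform $r$-set is a uniform $u$-set.
Hence $p\,|\cX_j(U)|=\binom kr/\binom ku$.
For indices within $2\sqrt k$ of $k/2$, consecutive binomial coefficients differ by a factor of at most $\frac{k/2+2\sqrt k}{k/2-2\sqrt k}\le1+\frac9{\sqrt k}$.
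Since $|r-u|\le2d$, we get $p\,|\cX_j(U)|\le e^{18d/\sqrt k}\le e^{3/5}<2$.
\end{proof}

\paragraph{The labels are evenly spread.}
Consider $\cB$ and its nonempty subfamilies of the form $\cX_j(U)$.
These are at most $5\cdot2^k+1$ families, each of size at least $5^dN$.
By the Chernoff bound and a union bound, every label occupies between a $\frac1{2N}$ and a $\frac3{2N}$ fraction of every one of them, except with probability
\[
    N\,(5\cdot2^k+1)\cdot2e^{-5^d/12}=o(1).
\]
Here we used that $N\le2^k$ and $5^d/k\to\infty$.
Fix a labeling with this property.
Part~(a) follows from $|\cB|\ge\frac34\cdot2^k$.

\paragraph{Double counting.}
Let $g$ be submodular.
By~\eqref{eq:squeeze}, a balanced set in $\supp g$ always has at least one probe in $\supp g$.
Therefore
\[
    |\cB_v\cap\supp g|\;\le\;\sum_{j=1}^5\;\sum_{U\in\supp g}\;\sum_{X\in\cB_v}p_j(X,U).
\]
The innermost sum has at most $\frac3{2N}|\cX_j(U)|$ nonzero terms, each at most $2/|\cX_j(U)|$ by Claim~\ref{clm:probes}.
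So it is at most $3/N$, which proves part~(b).
\qed

\subsection{Indistinguishability}\label{sec:indist}

\begin{lemma}\label{lem:indist}
If an algorithm makes at most $q$ queries, then its probabilities of accepting $F^{(+1)}$ and $F^{(-1)}$ differ by at most $(3q)^3/N$.
\end{lemma}
\begin{proof}
By averaging over its coins, we may assume that the algorithm is deterministic.
Draw independent uniform $\lambda_1,\dots,\lambda_{3q}\in[N]$ in advance.
Whenever one of the three sets in a query has no label yet, give it the next unused $\lambda_i$.
The answers then have the same distribution as under a uniformly random labeling.

Let $\Lambda:=\{\lambda_1,\dots,\lambda_{3q}\}$ and $\Lambda+\Lambda:=\{\lambda_i+\lambda_j:i,j\in[3q]\}$.
The equation $\lambda_i+\lambda_j=\lambda_h$ is impossible if $h\in\{i,j\}$, because labels are positive.
Otherwise it holds with probability at most $1/N$.
So $\Lambda$ and $\Lambda+\Lambda$ are disjoint, except with probability at most $(3q)^3/N$.

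Fix $\lambda_1,\dots,\lambda_{3q}$ for which they are disjoint.
The whole run is now a function, the same for both signs, of the values $\theta(w)$ for $w\in\Lambda+\Lambda$ and $\sigma\theta(w)$ for $w\in\Lambda$.
These come from distinct entries of the table, so for either sign they are independent and uniform in $\{-\frac12,+\frac12\}$.
The two conditional acceptance probabilities are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n$, put $k:=\lfloor(n-2)/3\rfloor$, and regard $F^{(\sigma)}$ as a function on $\{0,1\}^n$ that ignores the at most two extra coordinates.
This does not affect Proposition~\ref{prop:complete} or Lemma~\ref{lem:indist}.
Proposition~\ref{prop:sound} also remains true, since it applies to each setting of the extra coordinates.

An $\varepsilon$-tester with $\varepsilon\le1/6000$ thus accepts $F^{(+1)}$ with probability at least $2/3$, and $F^{(-1)}$ with probability at most $1/3+o(1)$.
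By Lemma~\ref{lem:indist}, its query complexity $q$ satisfies $(3q)^3/N\ge1/3-o(1)\ge1/8$.
Hence, for large $n$,
\[
    q\;\ge\;\frac{N^{1/3}}6\;=\;k^{(1-o(1))\sqrt k/180}\;=\;n^{(1-o(1))\sqrt n/(180\sqrt3)}\;\ge\;n^{\sqrt n/400}.\qedhere
\]
\end{proof}

\section*{AI Disclosure}

The construction, the proofs and the text of this paper were produced by Claude, an AI system.

\begin{thebibliography}{ALW14}

\bibitem[ALW14]{ALW}
Amir Abboud, Kevin Lewi, and Ryan Williams.
Losing weight by gaining edges.
In \emph{European Symposium on Algorithms (ESA)}, 2014. arXiv:1311.3054.

\bibitem[BB17]{BB}
Eric Blais and Abhinav Bommireddi.
Testing submodularity and other properties of valuation functions.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2017.

\bibitem[BLR93]{BLR}
Manuel Blum, Michael Luby, and Ronitt Rubinfeld.
Self-testing/correcting with applications to numerical problems.
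\emph{Journal of Computer and System Sciences}, 47(3):549--595, 1993.

\bibitem[HV16]{HV}
Hatami and Vondr\'ak, 2016. Result as reported in~\cite[Section~1]{PY}.

\bibitem[PRR03]{PRR}
Michal Parnas, Dana Ron, and Ronitt Rubinfeld.
On testing convexity and submodularity.
\emph{SIAM Journal on Computing}, 32(5):1158--1184, 2003.

\bibitem[PY26]{PY}
Diptaksho Palit and Yuichi Yoshida.
Submodularity is barely testable.
arXiv:2611.02374, 2026.

\bibitem[SV14]{SV}
C.~Seshadhri and Jan Vondr\'ak.
Is submodularity testable?
\emph{Algorithmica}, 69(1):1--25, 2014. arXiv:1008.0831.

\end{thebibliography}

\end{document}
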